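\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\cAkNN}{$(c,k)$-NN\xspace}

\title{A short proof of the I/O lower bound\\ for the $k$-nearest neighbor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goswami, Jacob and Pagh (PODS 2020) proved a tradeoff between space and block reads for indexes that report $k$ approximate nearest neighbors in $O(k\log(n/k))$ dimensions. Their proof combines expander graphs with a relaxed notion of set workload. We give a short proof that needs neither, and that yields somewhat more:
\begin{itemize}
\item In the $\ell_\infty$ metric, their bound holds for every approximation factor $c<3$ on an explicit point set of dimension $k\lceil\log_2(n/k)\rceil$.
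\item In Hamming space, it holds up to approximation factor $1+\frac1{2k}$, in place of $1+\frac1{4k}$.
\item In both cases we obtain the exact exponent: for fixed $k$ and block size $B$, query time $t\ge k/B$ costs $\Theta(n^{\lceil k/t\rceil})$ blocks.
\end{itemize}
We split the points into $k$ groups on disjoint coordinates, as in a reduction of P\u{a}tra\c{s}cu, so that a query can single out one point from each group. The tradeoff then follows from one union bound.
\end{abstract}

\section{Introduction}

A service that displays the hundred photographs most similar to a given one has two tasks: it must decide which photographs to show, and it must fetch them. If the collection has a billion items, spread over many disks or servers, the second task alone may take a hundred separate accesses. One would like to store each item several times, in different company, so that a few accesses always suffice. Goswami, Jacob and Pagh~\cite{GJP} showed that in high dimensions this takes a very large number of copies. The purpose of this note is to give a simpler proof of their result.

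\paragraph{$k$-nearest neighbors}
Let $P$ be a set of $n$ points in a metric space, and let $c\ge1$. Given a query point $q$, let $r$ be the $k$th smallest distance from $q$ to a point of $P$. In the \emph{$c$-approximate $k$-nearest neighbor} problem (\cAkNN), any $k$ distinct points of $P$ within distance $cr$ of $q$ form a \emph{valid answer}. We assume $k\le n/2$ throughout, which includes the range considered in~\cite{GJP}.

\paragraph{Model of computation}
We work in the indexability model of Hellerstein et al.~\cite{HKMPS}. Points are indivisible and are stored, with any amount of repetition, in blocks of $B$ points. A query pays one I/O for each block it reads, and it must read every point it reports. Finding out which blocks to read costs nothing.

\subsection{Our results}

The main theorem of Goswami et al.\ \cite[Theorem~1.1]{GJP} is inequality~\eqref{eq:alpha} below, up to a constant factor. We derive it from the sharper inequality~\eqref{eq:main}.

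\begin{theorem}[L-infinity metric lower bound]\label{thm:linf}
Let $1\le c<3$ and $d\ge k\lceil\log_2(n/k)\rceil$. There is a set of $n$ points in $d$-dimensional $\ell_\infty$ space on which every indexing scheme for \cAkNN with $s$ blocks and worst case query time $t$ satisfies
\begin{equation}\label{eq:main}
s\ \ge\ \left(\frac{an}{2ekB}\right)^{a},\qquad\text{where } a=\lceil k/t\rceil .
\end{equation}
In particular, if $t=\lceil k/\alpha\rceil$ for a real number $1\le\alpha\le2k$, then
\begin{equation}\label{eq:alpha}
s\ \ge\ \left(\frac1{2e}\sqrt{\frac{n\alpha}{kB}}\right)^{\alpha}.
\end{equation}
\end{theorem}

The same construction gives their second lower bound \cite[Theorem~1.3]{GJP}, with a larger approximation factor.

\begin{theorem}[Hamming metric lower bound]\label{thm:hamming}
The conclusions of Theorem~\ref{thm:linf} also hold in $d$-dimensional Hamming space, for $1\le c\le1+\frac1{2k}$ and $d\ge4k\lceil8\ln(n/k)\rceil$.
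\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
\textbf{Metric} & \textbf{Approximation} & \textbf{Space} & \textbf{Reference}\\
\hline\hline
$\ell_\infty$ & $c<3$ & $\Omega(n^{k/(2t)})$ & \cite{GJP}\\
$\ell_\infty$ & $c<3$ & $\Omega(n^{\lceil k/t\rceil})$ & Theorem~\ref{thm:linf}\\
\hline
Hamming & $c<1+\frac1{4k}$ & $\Omega(n^{k/(2t)})$ & \cite{GJP}\\
Hamming & $c\le1+\frac1{2k}$ & $\Omega(n^{\lceil k/t\rceil})$ & Theorem~\ref{thm:hamming}\\
\hline
any & any & $O(n^{\lceil k/t\rceil})$ & \cite{GJP}
\end{tabular}
\caption{Number of blocks for query time $t$, when $k$, $B$ and $t\ge k/B$ are fixed. All lower bounds hold in dimension $O(k\log(n/k))$. The exponent $k/(2t)$ is the one proved in \cite[Lemma~2.1]{GJP}.}
\label{table:results}
\end{table}

\paragraph{Discussion.}
If $kB\le n^{1-\varepsilon}$ for a constant $\varepsilon>0$ and $s$ is polynomial in $n$, then \eqref{eq:main} forces $a=O(1)$, so some query takes $\Omega(k)$ I/Os. The exponent in~\eqref{eq:main} is optimal (Table~\ref{table:results}). Indeed, as noted in~\cite{GJP}, when $a\le B$ one can give each $a$-subset of $P$ its own block. This uses $\binom na$ blocks, and any $k$ points are covered by $t$ of them.

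The bound~\eqref{eq:alpha} is stated in~\cite{GJP} for $1\le\alpha\le B$, with no explicit relation between $\alpha$ and $k$. Our condition $\alpha\le2k$ removes only values for which that statement is false. For any fixed $2k<\alpha\le B$, the scheme just described answers every query in one I/O using $\binom nk=o(n^{\alpha/2})$ blocks. Inequality~\eqref{eq:main} holds for every query time.

\subsection{Related work}

\paragraph{The original proof}
The only earlier proof of~\eqref{eq:alpha} that we know is the one in~\cite{GJP}. It provides a query for \emph{every} $k$-subset of $P$. To do so in few dimensions, it takes the points to be neighborhoods in an unbalanced expander, whose existence is a cited result. A query may then have unintended near neighbors, and an expansion argument bounds their number. Finally, a counting argument is developed for a relaxed workload in which half of the reported points may be unintended. We use only the $k$-subsets that take one point from each of $k$ fixed groups. These can be realized with no unintended neighbors, so the expander, the expansion argument and the relaxation all drop out.

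\paragraph{Partial match and $\ell_\infty$}
The ingredients of our point set are known. P\u{a}tra\c{s}cu~\cite[Section~4]{Pat} reduces blocked lopsided set disjointness to partial match by giving each group its own coordinates and letting the query concatenate one codeword per group. His goal is a cell probe bound for a decision problem. The gap between distances $1$ and $3$ comes from Indyk's reduction to $\ell_\infty$~\cite{Ind}, which is used in both~\cite{Pat} and~\cite{GJP}. Our instance is a signed version of these two reductions combined.

\paragraph{Lower bounds based on indivisibility}
Set workloads are due to Hellerstein et al.~\cite{HKMPS}, whose quadratic space bound is the analogue of the case $a=2$ of~\eqref{eq:main}. Bounding the probability that a random query reports a fixed small set of items is the idea behind Afshani's volume argument for range reporting~\cite{Afs}; see also Afshani and Nielsen~\cite{AN}. Lemma~\ref{lem:tradeoff} is an elementary instance of it. Our contribution is to observe that these ideas together give the theorem of~\cite{GJP} directly, and with the optimal exponent. The proofs below rely on no result from any of these papers.

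\paragraph{Organization:}
Section~\ref{sec:prelim} proves the tradeoff for an abstract workload. Sections~\ref{sec:linf} and~\ref{sec:hamming} realize this workload in $\ell_\infty$ and in Hamming space, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Indexing scheme]
An indexing scheme on a set $P$ is a collection of subsets of $P$, called blocks, each of size at most $B$. Its space usage $s$ is the number of blocks. It has query time $t$ if every query has a valid answer that lies in the union of at most $t$ blocks.
\end{definition}

\begin{definition}[Transversal workload]
Partition a set of $n$ items into groups $G_1,\dots,G_k$, each of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. A transversal is a set $T$ consisting of one item from each group. The transversal workload has one query for each transversal $T$, and $T$ is the only valid answer to that query.
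\end{definition}

\begin{lemma}[Transversal workload tradeoff]\label{lem:tradeoff}
Every indexing scheme for the transversal workload with $s$ blocks and query time $t$ satisfies~\eqref{eq:main}.
\end{lemma}

\begin{proof}
Form $T$ by picking one item from each group, uniformly and independently. Each group has at least $\lfloor n/k\rfloor\ge n/(2k)$ items. Hence a fixed set of $a$ items is contained in $T$ with probability at most $(2k/n)^a$; the probability is zero if two of them share a group.

Since $t$ blocks cover the $k$ items of $T$, some block contains at least $a=\lceil k/t\rceil$ of them. So $T$ always contains an $a$-subset of a block. There are at most $s\binom Ba\le s(eB/a)^a$ such subsets, and the union bound gives
\[
1\ \le\ s\left(\frac{eB}{a}\right)^{a}\left(\frac{2k}{n}\right)^{a}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tradeoff}
If in addition $t=\lceil k/\alpha\rceil$ with $1\le\alpha\le2k$, then \eqref{eq:alpha} holds.
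\end{corollary}

\begin{proof}
Since $\lceil x\rceil\le2x$ for $x\ge1/2$, we have $t\le2k/\alpha$ and therefore $a\ge\alpha/2$. Using $s\ge1$ and~\eqref{eq:main},
\[
s^{2/\alpha}\ \ge\ s^{1/a}\ \ge\ \frac{an}{2ekB}\ \ge\ \frac{n\alpha}{4e^2kB}.
\]
Now raise both ends to the power $\alpha/2$.
\end{proof}

\section{Lower bound for the L-infinity metric}\label{sec:linf}

It remains to place the items in space so that each transversal is the only valid answer to some query point. Appending zero coordinates changes no distance, so in both theorems it is enough to treat the smallest allowed $d$.

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
Let $w=\lceil\log_2(n/k)\rceil$. Since $2^w\ge\lceil n/k\rceil$, we can give the items within each group distinct \emph{labels} from $\{-1,1\}^w$. We write vectors in $\mathbb R^{kw}$ as $k\times w$ matrices.
\begin{itemize}
\item The item of $G_i$ with label $u$ becomes the point whose $i$th row is $2u$ and whose other rows are zero. These $n$ distinct points form $P$.
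\item A transversal $T$ becomes the query $q_T$ whose $i$th row, for each $i$, is the label $u_i$ of the item that $T$ takes from $G_i$.
\end{itemize}
Let $p\in G_i$ have label $u$. Row $i$ of $p-q_T$ is $2u-u_i$, and row $j\ne i$ is $-u_j$. Thus
\begin{equation}\label{eq:entries}
\begin{gathered}
\text{$p-q_T$ has one entry $\pm3$ for each position where $u$ and $u_i$ differ,}\\
\text{and all its other entries are $\pm1$.}
\end{gathered}
\end{equation}
The $k$ points of $T$ are therefore at distance $1$ from $q_T$, and all other points of $P$ are at distance $3$. As $c<3$, the only valid answer to $q_T$ is $T$. So an indexing scheme for \cAkNN on $P$ is also one for the transversal workload, and Lemma~\ref{lem:tradeoff} and Corollary~\ref{cor:tradeoff} apply.
\end{proof}

\section{Lower bound for the Hamming metric}\label{sec:hamming}

Here we keep the construction and choose the labels far apart, by Gilbert's greedy method~\cite{Gil}. We use one case of Hoeffding's inequality~\cite{Hoe}: the probability that $w$ fair coin flips show at most $w/4$ heads is at most $e^{-w/8}$.

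\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
Let $w=\lceil8\ln(n/k)\rceil$. Repeatedly pick a remaining vector of $\{-1,1\}^w$, and discard all vectors that differ from it in at most $w/4$ positions. Each step discards at most a fraction $e^{-w/8}\le k/n$ of $\{-1,1\}^w$. We thus obtain at least $\lceil n/k\rceil$ labels, any two of which differ in more than $w/4$ positions.

Build $P$ and the queries $q_T$ from these labels as in Section~\ref{sec:linf}. By~\eqref{eq:entries}, we have $\|p-q_T\|_1=kw$ for $p\in T$, while for $p\notin T$,
\[
\|p-q_T\|_1\ >\ kw+2\cdot\frac w4\ =\ \Bigl(1+\frac1{2k}\Bigr)kw\ \ge\ c\,kw .
\]
Finally, write every entry $z\in\{-2,\dots,2\}$ in unary, as $2+z$ ones followed by $2-z$ zeros. This standard encoding turns $\ell_1$ distances into equal Hamming distances in $\{0,1\}^{4kw}$. Again $T$ is the only valid answer to $q_T$, and Lemma~\ref{lem:tradeoff} and Corollary~\ref{cor:tradeoff} apply.
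\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

Both lower bounds of~\cite{GJP} already hold for queries that make $k$ independent choices on disjoint coordinates. Lemma~\ref{lem:tradeoff} looks at only $a$ of these choices at a time, so it is natural to ask how far the dimension can be reduced while keeping~\eqref{eq:main}. Goswami et al.\ also ask for a Hamming lower bound with $c-1$ independent of $k$. The construction given here does not provide one.

\end{document}
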